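# The Schematic Laws of Stepwise Removal

Claude

*Autonomous unpublished manuscript*

**Abstract.** A formula is a *law* of a logic if all its substitution instances are valid. In logics of model change, many validities are not laws. We prove that the laws of sabotage modal logic, and those of the modal logic of stepwise removal (MLSR), are $\Pi^0_2$-complete. Hence no effective proof system generates them, which answers a question of Aucher, van Benthem and Grossi. The complexity depends on the number of accessibility relations: the laws of MLSR are $\Pi^0_1$-complete with none, $\Pi^0_2$-complete with any positive finite number, and $\Sigma^0_1$-complete with infinitely many. Next, we show that they stay non-axiomatizable over the frames of every consistent normal modal logic. Lastly, we solve the open problem of the expressive power of MLSR over S5, and relate its bisimulation problem to graph reconstruction.

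## 1. Model change and substitution

In ordinary modal logic, a proposition letter can stand for any formula. This fails once a language can change its own models, since a letter keeps its truth value through a change while a complex formula may not. A logic of model change therefore has two theories. One consists of its valid formulas. The other consists of the schemes that hold under every substitution, and it is the counterpart of a normal modal logic or an equational theory. We determine the complexity of the second theory for the two basic logics of stepwise change.

**Removing points and links.** Fix $\kappa\le\omega$. A model is a structure $\mathcal M=(W,(R_i)_{i<\kappa},V)$, and a *link* is a triple $(i,x,y)$ with $R_ixy$. Our languages have infinitely many letters, $\top,\neg,\vee$, and the modalities $\Diamond_i$.

**Definition 1.1.** $\mathsf{MLSR}_\kappa$ adds formulas $\langle-\varphi\rangle\psi$, and $\mathsf{SML}_\kappa$ adds formulas $\blacklozenge_i\psi$, where

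$$\mathcal M,s\models\langle-\varphi\rangle\psi\quad\text{iff}\quad \mathcal M,t\models\varphi\text{ and }\mathcal M-t,s\models\psi\text{ for some point }t\ne s,$$

$$\mathcal M,s\models\blacklozenge_i\psi\quad\text{iff}\quad \mathcal M-e,s\models\psi\text{ for some }R_i\text{-link }e.$$

The duals are $\Box_i$, $[-\varphi]$ and $\blacksquare_i$, and we omit the index $0$. In MLSR, the global modalities are $\mathsf E\varphi:=\varphi\vee\langle-\varphi\rangle\top$ and $\mathsf U\varphi:=\neg\mathsf E\neg\varphi$.

$\mathsf{MLSR}_1$ is the logic of van Benthem, Mierzewski and Zaffora Blando [6], and $\mathsf{SML}_1$ is the sabotage logic of [3]. Both are undecidable [2, 6]. Both translate into first-order logic, so their validities are recursively enumerable, and their hybrid extensions have complete calculi [5, 6].

**Validities and laws.** These calculi are not closed under substitution. For instance, $p\to[-\top]p$ is valid, but it fails in a two-point model when $p$ is replaced by $\langle-\top\rangle\top$. By contrast, every instance of $\langle-\top\rangle\Diamond p\to\Diamond\langle-\top\rangle p$ is valid.

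**Definition 1.2.** A formula $\varphi$ is a *law* if $\sigma\varphi$ is valid for every substitution $\sigma$ of formulas of the same language for letters. It is *realizable* if some $\sigma\varphi$ is satisfiable, that is, if $\neg\varphi$ is not a law.

Laws are also called schematic validities, and their set is called the substitution core. Van Benthem [4] asked about the core of public announcement logic. Holliday, Hoshi and Icard [13, 14] axiomatized it and proved it decidable for infinitely many agents. Aucher, van Benthem and Grossi [3] ask whether the laws of sabotage logic can be axiomatized. The first-order translation does not settle this, because a law has infinitely many instances to check.

**The main result.** The answer is negative, and the laws are as complex as their definition allows.

**Theorem 1.3.**

(a) *For $1\le\kappa<\omega$, the laws of $\mathsf{MLSR}_\kappa$ and the laws of $\mathsf{SML}_\kappa$ are $\Pi^0_2$-complete.*

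(b) *The laws of $\mathsf{MLSR}_\omega$ and the laws of $\mathsf{SML}_\omega$ are $\Sigma^0_1$-complete.*

(c) *The laws of $\mathsf{MLSR}_0$ are $\Pi^0_1$-complete. Over the frames of any consistent normal modal logic, the laws of $\mathsf{MLSR}_1$ are $\Pi^0_1$-hard, and over S5 frames they are $\Pi^0_1$-complete.*

Part (a) rules out every effective calculus for the laws, including calculi with nominals, labels or fresh-letter rules. Any sound effective calculus that is closed under substitution misses some law.

The reason is that a substituted formula can react to a removal, but only to a finite extent: it has finitely many letters and finite modal depth. A scheme can exploit this to demand that some path be finite, which no first-order formula can do.

**Outline of the paper.** §2 gives a semantics for substitution instances and characterizes the laws when $\kappa=\omega$. §3 proves parts (a) and (b). §4 treats restricted classes of frames. §5 turns to the two open problems displayed in [6]. We solve the one about S5, which also completes the proof of (c), and obtain partial results on the one about bisimulation.

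## 2. Basics of schematic validity

Substitution makes the value of a letter depend on what has been removed. Treating letters in this way, and using spare relations to make their behaviour definable, are ideas from the work on public announcements in [13, 14].

**Definition 2.1.** A *context* on a frame is a finite set $D$ of points (for MLSR) or of links (for SML). A *contextual valuation* $C$ gives a set $C(p,D)\subseteq W$ for each letter $p$ and context $D$. For $x$ in the frame with $D$ removed, we put $D,x\models p$ iff $x\in C(p,D)$. The modalities $\Diamond_i$ follow surviving links, and a removal adds one surviving point or link to $D$, as in Definition 1.1.

A model $\mathcal M$ and a substitution $\sigma$ *induce* the contextual valuation
$$C(p,D)=\{x\mid \mathcal M-D,x\models\sigma p\}.$$
Induction on $\varphi$ gives the following.

**Fact 2.2.** *Under the induced valuation, $D,x\models\varphi$ iff $\mathcal M-D,x\models\sigma\varphi$.*

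Call $\varphi$ *contextually valid* if it holds in the empty context at all points of all frames, under all contextual valuations. By Fact 2.2, such formulas are laws.

**Fact 2.3.** *The contextually valid formulas are recursively enumerable.*

*Proof.* If $\varphi$ has $d$ removal operators, only contexts of size at most $d$ matter. Use the usual first-order translation, which carries variables for the items removed so far [6, §2; 3]. Translate a letter by a predicate that takes these variables as additional arguments. There is one predicate for each letter and each number of removed points or, for SML, each sequence of link indices. Finitely many first-order sentences say that the order of the removed items is irrelevant. Then $\varphi$ is contextually valid iff these sentences entail its translation. ∎

The difficulty is that a contextual valuation need not be induced. We give two situations in which this causes no loss.

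**Lemma 2.4.** *On a finite frame, every contextual valuation for MLSR agrees, at surviving points, with an induced one.*

*Proof.* For each point $x$, let a letter $n_x$ be true at $x$ only. Let $\sigma p$ be the disjunction, over all $D$ and all $x\in C(p,D)\setminus D$, of
$$n_x\wedge\bigwedge_{y\in D}\neg\mathsf En_y\wedge\bigwedge_{y\notin D}\mathsf En_y.\qquad∎$$

**Theorem 2.5.** *The laws of $\mathsf{MLSR}_\omega$ and of $\mathsf{SML}_\omega$ are exactly their contextually valid formulas.*

*Proof.* Let $\varphi$ fail in the empty context under $C$, and let it have $d$ removal operators. We find an induced valuation that agrees with $C$ on the letters of $\varphi$, in all contexts of size at most $d$. For SML, only contexts made of links of relations in $\varphi$ are considered. Relations not occurring in $\varphi$ may be reinterpreted freely.

We shall assign *codes* to the pairs $(x,X)$, with $x\in W$ and $X$ a context of size at most $d$. A spare relation $S$ leads from $x$ to exactly the codes of the pairs $(x,X)$. We shall also give a formula $\gamma$ such that, whenever $|D|\le d$:

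- every pair has a code that survives in $\mathcal M-D$;
- in $\mathcal M-D$, a code of $(x,X)$ satisfies $\gamma$ iff $X\subseteq D$.

Given this, let the letter $\ell_j$ hold at a code of $(x,X)$ iff $|X|=j$, and let $v_p$ hold there iff $x\in C(p,X)$. Put
$$\sigma p:=\bigvee_{j\le d}\Big(\Diamond_S(\gamma\wedge\ell_j\wedge v_p)\wedge\neg\Diamond_S(\gamma\wedge\ell_{j+1})\Big).$$
In $\mathcal M-D$, the formula $\Diamond_S(\gamma\wedge\ell_j)$ holds at $x$ iff $j\le|D|$. So only the disjunct $j=|D|$ can hold. It holds iff $x\in C(p,D)$, as required.

*Codes for MLSR.* Finite frames are covered by Lemma 2.4. If $W$ is infinite, map $W$ onto the set of pairs so that all fibres are infinite, and let each point be a code of its image. A spare relation $P$ leads from a code of $(x,X)$ to the members of $X$. Take $\gamma:=\Box_P\bot$.

*Codes for SML.* Add a new point as code for each pair, and a new point $k_e$ for each relevant link $e=(i,y,z)$. The new points have no links in the relations of $\varphi$, so they do not affect its evaluation. Let $P$ lead from the code of $(x,X)$ to the points $k_e$ with $e\in X$. Let spare relations $A$ and $B$ lead from $k_e$ to $y$ and to $z$ respectively, and let a letter $m_i$ record the index of $e$. Let a further spare relation $I$ be the identity on $W$. Put
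$$\mathit{gone}:=\bigvee_i\Big(m_i\wedge\blacklozenge_I\big(\Diamond_B\Box_I\bot\wedge\Diamond_A\Box_i\Diamond_I\top\big)\Big),$$
with $i$ ranging over the indices in $\varphi$. At $k_e$, the removed $I$-link must be the loop at $z$. The last conjunct then says that $z$ is not an $R_i$-successor of $y$. So $\mathit{gone}$ holds at $k_e$ iff $e\in D$. Take $\gamma:=\Box_P\,\mathit{gone}$. ∎

## 3. Non-axiomatizability

With finitely many relations, a scheme can constrain all of them, so that none is spare. We use this to encode a $\Sigma^0_2$-hard tiling problem.

### 3.1 Tilings

A *tiling* by a finite set $T$ puts a tile on each point of $\mathbb N^2$ so that adjacent edges have equal colours. Deciding whether there is a tiling with a given tile at the origin is $\Pi^0_1$-complete. The standard proof simulates a deterministic Turing machine on a one-way tape with a left end marker. From the machine one computes a tile set that has a tiling whose lower boundary spells a given configuration iff the machine runs forever from that configuration (see [8, Appendix A]).

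Given distinct tiles $t_0,t_1\in T$, call a tiling *good* if it has $t_0$ at the origin and $t_1$ somewhere.

**Lemma 3.1.** *The existence of a good tiling is $\Sigma^0_2$-hard.*

*Proof.* Add four tiles $t_0,a,t_1,b$ to the tile set of a machine. Give them a new lower colour, so that they can occur only in the bottom row. Use new side colours so that $t_0$ and $a$ can be followed by exactly $a$ and $t_1$, while $t_1$ and $b$ can be followed only by $b$. The upper edge of $t_0$ shows the end marker, scanned in the initial state. That of $a$ shows $1$, and those of $t_1$ and $b$ show a blank.

The bottom row of a good tiling is then $t_0a^nt_1bb\cdots$ for some $n$. So a good tiling exists iff the machine diverges on some input $1^n$. This is the complement of the totality problem, which is $\Pi^0_2$-complete [17]. ∎

We encode both directions of the plane in $R_0$, using a letter $h$. Call an $R_0$-link *horizontal* if its ends disagree on $h$ in the empty context, and *vertical* otherwise. Put
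$$\Diamond_r\varphi:=(h\wedge\Diamond(\neg h\wedge\varphi))\vee(\neg h\wedge\Diamond(h\wedge\varphi)),$$
$$\Diamond_u\varphi:=(h\wedge\Diamond(h\wedge\varphi))\vee(\neg h\wedge\Diamond(\neg h\wedge\varphi)),$$
with duals $\Box_r,\Box_u$. Tiles are used as letters. Let $\mathit{right}(t)$ and $\mathit{up}(t)$ be the disjunctions of the tiles that fit to the right of $t$ and above $t$. Put
$$\mathit{Tile}:=\bigvee_{t\in T}\Big(t\wedge\bigwedge_{t'\ne t}\neg t'\wedge\Diamond_r\,\mathit{right}(t)\wedge\Diamond_u\,\mathit{up}(t)\Big).$$

A *grid* is a set $G$ of points, closed under $R_0$, such that:

- $\mathit{Tile}$ holds throughout $G$ in the empty context;
- each $x\in G$ has exactly one horizontal successor $r(x)$ and exactly one vertical successor $u(x)$;
- $r(u(x))=u(r(x))$ for all $x\in G$.

**Fact 3.2.** *If $o$ lies in a grid, then placing the tile of $r^nu^m(o)$ at $(n,m)$ gives a tiling. It contains the tile of every point $R_0$-reachable from $o$.*

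Conversely, a tiling $\tau$ gives a model $\mathcal Q_\tau$ on $\mathbb N^2$. Here $R_0$ leads to the right and upper neighbours, and all other relations are empty. The tile letters follow $\tau$, the letter $h$ holds where the first coordinate is even, and a letter $g$ holds everywhere.

### 3.2 Removing points

Fix $1\le\kappa<\omega$. Let $\varphi_T$ be the conjunction of the following formulas. The removal formulas in (*Grid*) are adapted from [6, §5.2].

$$\begin{aligned}
(\mathit{Rigid})\quad&\mathsf U\big((h\to[-\top]h)\wedge(\neg h\to[-\top]\neg h)\big)\\
(\mathit{Grid})\quad&\mathsf U\Box g\wedge\mathsf U\Big(g\to\big(\mathit{Tile}\wedge\langle-\top\rangle\Box_r\bot\wedge\langle-\top\rangle\Box_u\bot\wedge\langle-\top\rangle(\Diamond_r\Box_u\bot\wedge\Diamond_u\Box_r\bot)\big)\Big)\\
(\mathit{Start})\quad&g\wedge t_0\\
(\mathit{Isolated})\quad&\mathsf U\Big((\neg g\to\Box\bot)\wedge\bigwedge_{0<i<\kappa}\Box_i\bot\Big)\\
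(\mathit{Path})\quad&f\wedge\mathsf U\big((f\wedge\neg t_1)\to\Diamond f\big)\\
(\mathit{Cut})\quad&\mathsf U\Big(f\to\langle-\neg g\rangle\big(\neg q\wedge\Box q\wedge\mathsf U(q\to\Box q)\big)\Big)
\end{aligned}$$

**Proposition 3.3.** *$\varphi_T$ is realizable iff $T$ has a good tiling.*

*Proof.* ($\Leftarrow$) Let $\tau$ be good, with $t_1$ at $(n,m)$, and put $k=n+m$. Add isolated points $a_0,\dots,a_k$ to $\mathcal Q_\tau$, with $g$ false at them. Let $f$ hold exactly on some path $x_0,\dots,x_k$ from the origin to $(n,m)$. Let $n_i$ hold at $a_i$ only, and let $b_i$ hold at the grid points whose coordinate sum exceeds $i$. Substitute
$$\sigma q:=\bigvee_{i\le k}(b_i\wedge\neg\mathsf En_i),$$
and leave the other letters unchanged.

The first five conjuncts hold at the origin by inspection. For (*Cut*) at $x_i$, remove $a_i$. Then $\sigma q$ is equivalent to $b_i$, which fails at $x_i$, holds at its successors, and is preserved along $R_0$.

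($\Rightarrow$) Suppose $\mathcal M,s\models\sigma\varphi_T$, and work with the induced contextual valuation. Let $G$ be the set of points satisfying $g$ in the empty context. It contains $s$ and is closed under $R_0$.

By (*Rigid*), removing one point changes $h$ at no other point. So after one removal, $\Diamond_r$ and $\Diamond_u$ still follow the surviving horizontal and vertical links. Each $x\in G$ has a successor of each kind, by $\mathit{Tile}$. It has only one of each kind, since a single removal eliminates them all. The point removed in the last conjunct of (*Grid*) must equal both $u(r(x))$ and $r(u(x))$. Thus $G$ is a grid. By Fact 3.2, it remains to show that a $t_1$-point is reachable from $s$.

Suppose not. Then (*Path*) gives an infinite $R_0$-path $s=x_0,x_1,\dots$ of $f$-points in $G$. For each $i$, (*Cut*) gives a point $a_i\notin G$ such that, in $\mathcal M-a_i$,
$$\sigma q\text{ is false at }x_i\text{ and true at }x_j\text{ for all }j>i.\tag{1}$$
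By $\mathsf U\Box g$ and (*Isolated*), the points $a_i$ have no incoming or outgoing links.

The formula $\sigma q$ contains finitely many letters, so some $a_i$ and $a_j$ with $i<j$ agree on all of them. With respect to those letters, $\mathcal M-a_i$ and $\mathcal M-a_j$ are isomorphic by a map fixing $G$ pointwise. So $\sigma q$ has the same value at $x_j$ in both models. By (1) it is true there in the first and false in the second, a contradiction. ∎

**Remark 3.4.** The argument uses only that $\sigma q$ has a finite vocabulary and is invariant under isomorphism. It therefore also applies to the language with nominals and public announcements that is completely axiomatized in [6].

### 3.3 Removing links

Sabotage logic has no global modality. We replace it by a spy point, as in [7] and in the undecidability proofs of [2]. Finiteness now comes from locality.

**Lemma 3.5.** *Let $X$ be closed under all relations of $\mathcal M$, and let $e,e'$ be $R_0$-links whose sources lie outside $X$. Then $\mathcal M-e$ and $\mathcal M-e'$ satisfy the same SML formulas at each point of $X$.*

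*Proof.* Consider pairs of models that have the same valuation on $X$, the same links with source in $X$, and, for each $i$, equally many other $R_i$-links. By induction on formulas, such models agree at all points of $X$. Ordinary steps stay in $X$. The removal of a link with source in $X$ is matched by the same removal. Any other removal is matched by removing any link of the same relation with source outside $X$. ∎

Put $\mathit{Rig}(p):=(p\to\blacksquare p)\wedge(\neg p\to\blacksquare\neg p)$, and
$$\mathit{Cell}:=g\wedge\mathit{Tile}\wedge\mathit{Rig}(h)\wedge\Box\mathit{Rig}(h)\wedge\mathit{Rig}(t_0)\wedge\mathit{Rig}(t_1)\wedge\blacklozenge\Box_r\bot\wedge\blacklozenge\Box_u\bot.$$
Let $\psi_T$ be the conjunction of the following formulas.

$$\begin{aligned}
(\mathit{Spy})\quad&\neg g\wedge\Box\mathit{Cell}\wedge\Box\Box\mathit{Cell}\\
(\mathit{Closed})\quad&\blacksquare(\Diamond\Diamond\Box_r\bot\to\Diamond\Box_r\bot)\\
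(\mathit{Commute})\quad&\Box\blacklozenge(\Diamond_r\Diamond_u\Box_r\bot\wedge\Diamond_u\Diamond_r\Box_r\bot)\\
(\mathit{Only})\quad&\Box\bigwedge_{0<i<\kappa}\Box_i\bot\\
(\mathit{Signal})\quad&\blacklozenge\big(\Diamond(t_0\wedge q)\wedge\Diamond(t_1\wedge\Box_r\bot)\big)\\
(\mathit{Quiet})\quad&\blacksquare(\Diamond q\to\Diamond\Box_r\bot)
\end{aligned}$$

**Proposition 3.6.** *$\psi_T$ is realizable iff $T$ has a good tiling.*

*Proof.* ($\Leftarrow$) Let $\tau$ be good, with $t_1$ at $(n,m)$. Add to $\mathcal Q_\tau$ a point $s$ that falsifies $g$ and has an $R_0$-link to every grid point. Substitute $\sigma q:=\Diamond^{n+m}\Box_r\bot$, and leave the other letters unchanged. We evaluate at $s$.

(*Spy*) and (*Only*) are immediate. If a grid point satisfies $\Box_r\bot$ after one removal, then the removed link was its horizontal link, so $s$ still sees it. This gives (*Closed*) and (*Quiet*). For (*Commute*) at $(i,j)$, remove the horizontal link leaving $(i+1,j+1)$. For (*Signal*), remove the horizontal link leaving $(n,m)$. A path from the origin to $(n,m)$ does not use that link, so $\sigma q$ then holds at the origin.

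($\Rightarrow$) Suppose $\mathcal M,s\models\sigma\psi_T$, and work with the induced contextual valuation. Let $x$ satisfy $\mathit{Cell}$ in the empty context. Removing one $R_0$-link changes $h$ neither at $x$ nor at its successors. Hence $x$ has exactly one horizontal and one vertical link, and
$$\{e\},x\models\Box_r\bot\quad\text{iff}\quad e\text{ is the horizontal link leaving }x.\tag{2}$$

Let $G$ be the set of $R_0$-successors of $s$. By (*Spy*), all points of $G$ and all their successors satisfy $\mathit{Cell}$, and none of them is $s$.

We first show that $G$ is closed under $R_0$. Let $x\in G$ and $R_0xy$, where we may assume $y\ne x$. Remove the horizontal link $e$ leaving $y$. Its source is neither $s$ nor $x$, so the path $s,x,y$ survives, and $\Diamond\Diamond\Box_r\bot$ holds at $s$. By (*Closed*), some $z\in G$ now satisfies $\Box_r\bot$. By (2), $z$ is the source of $e$. So $y=z\in G$.

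Next, for $x\in G$, the link removed in (*Commute*) leaves both $u(r(x))$ and $r(u(x))$, again by (2). So these points coincide, and $G$ is a grid.

Now (*Signal*) gives a link $e$ and points $o,z\in G$. By the rigidity of $t_0$ and $t_1$, these points carry the tiles $t_0$ and $t_1$ respectively. The link $e$ leaves $z$, and
$$\mathcal M-e,o\models\sigma q.$$
Let $e'$ be the link from $s$ to $r(o)$. We have $r(o)\ne o$, since these points disagree on $h$. So $s$ still sees $o$ in $\mathcal M-e'$. By (2), no point of $G$ satisfies $\Box_r\bot$ in the context $\{e'\}$. Thus (*Quiet*) gives
$$\mathcal M-e',o\not\models\sigma q.$$

Let $X\subseteq G$ consist of $o$ and the points $R_0$-reachable from it. By (*Only*), $X$ is closed under all relations. The source of $e'$ lies outside $X$. By Lemma 3.5, the source $z$ of $e$ must therefore lie in $X$. Fact 3.2 now gives a good tiling. ∎

*Proof of Theorem 1.3(a) and (b).* Validity is recursively enumerable, and lawhood adds one universal quantifier over substitutions. So lawhood is $\Pi^0_2$. Lemma 3.1 and Propositions 3.3 and 3.6 give hardness in (a).

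The upper bound in (b) is Fact 2.3 with Theorem 2.5. For hardness, take the first three conjuncts of $\varphi_T$, or the first three conjuncts of $\psi_T$ together with $\Diamond t_0$. These do not depend on $\kappa$, and the proofs above extract a grid from them under any contextual valuation. So each of these two formulas is realizable iff $T$ has a tiling with $t_0$ at the origin. ∎

**Remark 3.7.** The formulas $\neg\varphi_T$ and $\neg\psi_T$ are always valid. If $q$ ignores removals, then (*Cut*) makes it both true and false at the second point of the path, and (*Signal*) contradicts (*Quiet*). So it is $\Pi^0_2$-hard to recognize a law even among formulas known to be valid.

## 4. Restricting the frames

One might hope to recover an axiomatization by passing to simpler frames. For MLSR this fails even when there are no links, because a letter that depends on one removed point can serve as a binary relation. Laws and realizability over a class $\mathcal K$ of frames are defined as before, starting from models based on $\mathcal K$.

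**Theorem 4.1.** *Suppose $\mathcal K$ contains, for every $n\ge1$, an $n$-point frame with no links between distinct points. Then the laws of $\mathsf{MLSR}_1$ over $\mathcal K$ are $\Pi^0_1$-hard. So are the laws of $\mathsf{MLSR}_0$.*

*Proof.* The existence of a doubly periodic tiling is $\Sigma^0_1$-complete [11; 8, §3.1]. Take letters $r,u,d$, for right, up and diagonal. Let $\chi_T$ be $\mathsf U$ applied to the conjunction of the following formulas, where $a$ and $b$ range over these three letters.

$$\begin{aligned}
(\mathit{Next})\quad&\langle-\top\rangle d\wedge\bigvee_{t\in T}\Big(t\wedge\bigwedge_{t'\ne t}\neg t'\wedge\langle-\mathit{right}(t)\rangle r\wedge\langle-\mathit{up}(t)\rangle u\Big)\\
(\mathit{One})\quad&\bigwedge_a[-\top]\Big(a\to\big(\neg\langle-a\rangle\top\wedge\Box a\wedge[-\top]a\wedge\bigwedge_{b\ne a}\neg b\big)\Big)\\
(\mathit{Square})\quad&[-\top]\big(d\to([-\neg u]\neg r\wedge[-\neg r]\neg u)\big)
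\end{aligned}$$

For $\mathsf{MLSR}_0$, omit $\Box a$. We claim that $\chi_T$ is realizable over $\mathcal K$ iff $T$ has a doubly periodic tiling.

($\Leftarrow$) Take a tiled torus with both sides at least $2$, and identify it with the domain of a frame in $\mathcal K$ that has no links between distinct points. Let $r(x),u(x),d(x)$ be the three neighbours of $x$. They are distinct from each other and from $x$. Put $x\in C(a,D)$ iff $a(x)\in D$, and let the tile letters ignore the context.

Then (*Next*) and (*One*) hold. For (*Square*), once $d(x)$ is removed, the only further removal that makes $r$ true at $x$ is that of $r(x)$, and $r(x)$ satisfies $u$. The other conjunct is symmetric. Lemma 2.4 turns $C$ into a substitution.

($\Rightarrow$) Let $\sigma\chi_T$ hold in $\mathcal M$. Write $x\to_ay$ if $x\ne y$ and $\mathcal M-y,x\models\sigma a$. By (*Next*), each $\to_a$ is serial. By (*One*), each point has at most one $\to_a$-predecessor, and the three relations are disjoint.

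There are no links between distinct points. For suppose $R_0xz$ with $z\ne x$. Choose $x\to_ry$ and $x\to_uy'$. Since $y\ne y'$, the point $z$ differs from one of them, say $y$. The conjunct $\Box r$ gives $z\to_ry$, so $y$ has two $\to_r$-predecessors, a contradiction.

Next, $W$ is finite. Otherwise, infinitely many points agree on having a loop and on the letters of $\sigma r$. Take such a point $x$, a point $y$ with $x\to_ry$, and another such point $x'\notin\{x,y\}$. Exchanging $x$ and $x'$ is an automorphism of $\mathcal M-y$ for those letters. So $x'\to_ry$, which is again a contradiction.

A serial relation on a finite set in which each point has at most one predecessor is a permutation. We thus have three permutations $r,u,d$.

Fix $x$. By the conjunct $[-\top]a$ of (*One*), the letter $r$ holds at $x$ in the context $\{r(x),d(x)\}$. So (*Square*) implies that $r(x)$ satisfies $u$ in the context $\{d(x)\}$. This means $u(r(x))=d(x)$. Symmetrically, $r(u(x))=d(x)$. Hence $r$ and $u$ are commuting permutations of a finite set. By (*Next*), the tiles at the points $r^nu^m(x)$ form a doubly periodic tiling. ∎

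By Makinson's theorem [16], every consistent normal modal logic is valid on a single reflexive point or on a single irreflexive point. Its frames are closed under disjoint unions, so Theorem 4.1 applies to them.

Wherever validity is decidable, lawhood is $\Pi^0_1$. This is the case for $\mathsf{MLSR}_0$, which translates into monadic first-order logic with identity. For S5 it follows from §5.1. This proves Theorem 1.3(c).

**Remark 4.2.** A related gap between a decidable logic and its laws occurs in inquisitive logic. Its laws form Medvedev's logic [9], which Almeida and Knudstorp have shown to be undecidable [1].

## 5. Two questions of expressive power

### 5.1 Stepwise removal over S5

The authors of [6, §6] ask which first-order fragment arises from adding removal to S5. Fix finitely many letters, and call a complete conjunction of their literals a *colour*. An equivalence class is *mixed* if it contains at least two colours. A point outside the mixed classes is *plain*.

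For $N\ge1$, the *$N$-profile* of a mixed class gives the number of its points of each colour, truncated at $N$. A profile is *tight* if one of its values lies strictly between $0$ and $N$.

**Definition 5.1.** The *$N$-type* of a pointed S5 model $(\mathcal M,s)$ records:

1. the colour of $s$, whether $s$ is plain, and otherwise the $N$-profile of its class;
2. the number of plain points of each colour, truncated at $N$;
3. the number of classes with each tight $N$-profile, truncated at $N$;
4. which non-tight $N$-profiles occur.

There are finitely many $N$-types, and each is first-order definable.

**Theorem 5.2.** *A property of pointed S5 models is MLSR-definable in the given letters iff, for some $N$, it depends only on the $N$-type.*

*Proof.* ($\Leftarrow$) Being mixed is defined by a formula $\mathit{mix}$ of basic modal logic. For $n\ge1$, the formula $\Diamond(\neg c\wedge\bigwedge_{k<n}[-c]^k\Diamond c)$ says that the current class is mixed and has at least $n$ points of colour $c$. So each profile $\pi$ is defined by a formula $\hat\pi$. This covers items 1 and 4.

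With $\alpha:=c\wedge\neg\mathit{mix}$, the formula $\mathsf E(\alpha\wedge\langle-\alpha\rangle^{n-1}\top)$ says that there are at least $n$ plain points of colour $c$. Finally, let $0<\pi(c)<N$. Removing a $c$-point from a class with profile $\pi$ destroys that profile and affects no other class. So $\mathsf E(\neg c\wedge\langle-(c\wedge\hat\pi)\rangle^n\top)$ says that at least $n$ classes have profile $\pi$.

($\Rightarrow$) We show by induction that formulas of depth at most $k$ depend only on the $(k+1)$-type. Let $(\mathcal M,s)$ and $(\mathcal M',s')$ have the same $(N+1)$-type, with $N\ge1$. A step within the class of $s$ is matched by a step to a point of the same colour in the class of $s'$.

Given $x\ne s$ to be removed, we choose $x'\ne s'$ of the same colour as follows. All the counts involved are known up to $N+1\ge2$, so the choices are possible.

- If $x$ is plain, take $x'$ plain. Removal lowers the same count by one on both sides.
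- If the class of $x$ has a non-tight $(N+1)$-profile, take $x'$ in a class with that profile. Removal changes neither $N$-type.
- If the class of $x$ has a tight $(N+1)$-profile $\pi$, take $x'$ in a class with profile $\pi$, choosing the class of $s'$ iff $x$ lies in the class of $s$. On both sides, one class with profile $\pi$ is changed. The resulting $N$-profile is determined by $\pi$ and the colour of $x$. If the class ceases to be mixed, so are the colour and truncated number of the new plain points.

In each case, $(\mathcal M,x)$ and $(\mathcal M',x')$ have the same $(N+1)$-type. Counts truncated at $N+1$ determine, after a change by one, the counts truncated at $N$. Also, a tight $N$-profile arises only from tight $(N+1)$-profiles. Hence $(\mathcal M-x,s)$ and $(\mathcal M'-x',s')$ have the same $N$-type, which completes the induction. ∎

Truncating all counts at $N$ produces a model of computably bounded size with the same $N$-type. So validity over S5 is decidable, as was used in §4.

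### 5.2 Bisimulation

An *SR-bisimulation* [6] is an ordinary bisimulation between pointed models with one more clause, in both directions. If $(\mathcal M,s)$ is related to $(\mathcal M',s')$ and $x\ne s$, then some $x'\ne s'$ makes $(\mathcal M,x)$ related to $(\mathcal M',x')$ and $(\mathcal M-x,s)$ related to $(\mathcal M'-x',s')$. MLSR formulas are invariant under these relations.

The authors of [6] ask for the complexity of testing SR-bisimilarity, and a PSPACE upper bound is given in [10]. We do not settle this problem, but we give a lower bound and a connection with reconstruction. Harary's conjecture [12] says that a finite simple graph with at least four vertices is determined by the set of isomorphism types of its one-vertex-deleted subgraphs.

**Proposition 5.3.**

(a) *Graph isomorphism reduces in polynomial time to SR-bisimilarity.*

(b) *If Harary's conjecture holds, then two finite simple graphs, viewed as models with empty valuation, contain SR-bisimilar points iff they are isomorphic.*

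*Proof.* (a) Given a graph $G$ on $\{1,\dots,n\}$, give each vertex $n$ private successors, marked by $p$. Add a root linked to all vertices. Isomorphic graphs give isomorphic, hence bisimilar, models.

Conversely, put $\lambda_j:=\bigwedge_{k<j}[-p]^k\Diamond p$ and $\nu_j:=\lambda_j\wedge\neg\lambda_{j+1}$. At a vertex, $\nu_j$ says that it has exactly $j$ marked successors. Leaving vertex $i$ with $i$ of them shows that the root for $G$ satisfies
$$\langle-p\rangle^{n(n-1)/2}\bigwedge_i\Diamond\Big(\nu_i\wedge\bigwedge_{ij\in E(G)}\Diamond\nu_j\wedge\bigwedge_{ij\notin E(G)}\neg\Diamond\nu_j\Big).$$
If the root for another $n$-vertex graph $H$ satisfies this formula, then the $\nu_i$ name its vertices bijectively, and this naming is an isomorphism between $G$ and $H$.

(b) Bisimilar finite graphs have equal size, since MLSR can count points. We use induction on that size. Graphs with at most three vertices are separated by the formulas $\mathsf E\Diamond\top$, $\mathsf E\Box\bot$ and $\mathsf E\langle-\top\rangle\Box\bot$. For larger graphs, any vertex can be removed, after first moving to another vertex if necessary. By induction, each vertex-deleted subgraph of either graph is then isomorphic to one of the other. The conjecture gives an isomorphism. ∎

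## 6. Conclusion and further directions

Stepwise change was known to make validity undecidable while leaving it axiomatizable. At the level of laws, axiomatizability is lost as well, for both point and link removal. Theorem 2.5 identifies what can be retained. The laws that survive the addition of new relations are exactly the contextual validities, and these are recursively enumerable. With a fixed finite stock of relations there are further laws, which reflect the finiteness of the substituted formulas.

**Other logics of graph change.** Our reductions need a way to mark one point or link and then inspect the model from elsewhere. We expect similar results for local sabotage, memory logics and definable link deletion [15], but have not proved them. Hybrid sabotage logic [5] also needs a further argument, since nominals defeat Lemma 3.5.

**Other classes of frames.** Theorem 4.1 gives a lower bound for all consistent normal modal logics. Which of them have $\Pi^0_1$-complete laws of removal, and which reach $\Pi^0_2$?

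**Bisimulation.** The exact complexity of SR-bisimilarity remains open. By Proposition 5.3, a proof that it is harder than isomorphism on simple graphs would have to refute a reconstruction conjecture.
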